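\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}^0}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eqd}{\stackrel{d}{=}}
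\newcommand{\cadlag}{c\`adl\`ag}

\begin{document}

\title{LePage Series of General Time-Stable Processes,\\
  with and without Compensation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A stochastically continuous process is time-stable if adding $n$
  independent copies of it has the same effect on its law as running it
  $n$ times faster. We show that every such process without a Gaussian
  part is the sum of a compensated LePage series and has a unique finite
  spectral measure, with no assumption on its paths or its L\'evy
  measure. Among the processes with given one-dimensional distributions,
  the compensation can be removed for all, for none, or for an analytic
  non-Borel set, according to whether the small jumps of the associated
  L\'evy process have infinite variation on neither side, on one side or
  on both sides of the origin.
\end{abstract}

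\section{Introduction}

A non-Gaussian stable random vector can be written as a suitably centred
sum of i.i.d.\ vectors scaled by powers of the points of a Poisson process
\cite{LWZ}. We study the counterpart of this series for processes whose
stability is expressed by scaling time. For a function $f$ and $a>0$,
write $(a\circ f)(t)=f(at)$.

\begin{definition}
  A real-valued process $\xi(t)$, $t\geq0$, is \emph{time-stable} if it is
  stochastically continuous and its independent copies
  $\xi_1,\xi_2,\dots$ satisfy
  \begin{equation}
    \label{eq:def}
    \xi_1+\cdots+\xi_n\eqd n\circ\xi,\qquad n\geq2,
  \end{equation}
  in the sense of finite-dimensional distributions.
\end{definition}

Equation \eqref{eq:def} was introduced by Mansuy~\cite{RM} under the name
of infinite divisibility with respect to time, and was studied further in
\cite{EO,HO}. Kopp and Molchanov \cite[Th.~4.1]{KM} proved that a
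time-stable process without a Gaussian part is a compensated version of
the \emph{LePage series}
\begin{equation}
  \label{eq:plain}
  bt+\sum_{i=1}^\infty\eps_i(t/\Gamma_i),\qquad t\geq0,
\end{equation}
provided that its L\'evy measure is carried by \cadlag\ functions. Here
and below, $\Gamma_1<\Gamma_2<\cdots$ are the points of a unit rate
Poisson process on $(0,\infty)$, and the $\eps_i$ are i.i.d.\ copies of a
process $\eps$, independent of these points. They also showed
\cite[Th.~4.4]{KM} that no compensation is needed if the L\'evy measure of
$\xi(1)$ integrates $\min(1,|x|)$.

Evans and Molchanov \cite{EM} extended the underlying polar decomposition
to convex cones; their application to time-stable processes again concerns
\cadlag\ functions. Rosi\'nski's transfer of regularity
\cite[Sec.~3]{Ros18} makes it possible to deduce the assumption on the
L\'evy measure from the regularity of the paths. Mai \cite{Mai} found a
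canonical form of \eqref{eq:plain} for non-decreasing processes. These
results leave out simple processes with unbounded paths, such as the one
in Example~\ref{ex:log}. In general, the L\'evy measure lives on the space
of all functions, where time scaling is not jointly measurable and the
first passage times used in \cite{KM} as a radial coordinate are not
available.

Section~\ref{sec:elem} shows that stochastic continuity is almost
automatic: a measurable solution of \eqref{eq:def} agrees with a
time-stable process outside a null set of times. In
Section~\ref{sec:levy} the L\'evy measure is moved to the space of
measurable functions modulo equality almost everywhere. There the integral
\begin{equation}
  \label{eq:N}
  N(f)=\int_0^\infty\min(1,f(t)^2)\,t^{-2}dt
\end{equation}
turns out to be finite almost everywhere, and it serves as the radial
coordinate. This leads in Section~\ref{sec:lepage} to our first main
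result, Theorem~\ref{thr:main}. It gives a LePage series for \emph{every}
time-stable process without a Gaussian part, and it parametrises the laws
of these processes bijectively by a real number and a finite measure on
$\{N=1\}$.

Section~\ref{sec:plain} asks which processes have the form
\eqref{eq:plain} as it stands, for some $\eps$ and possibly with
conditional convergence. For strictly stable laws in $\R^d$, Maejima,
Rosi\'nski and Ueda \cite{MRU} answered this question by an explicit
condition on the spectral measure and the shift. Our second main result,
Theorem~\ref{thr:tri}, treats time-stable processes with an arbitrary
prescribed law of $\xi(1)$. Let $\Lambda$ be the L\'evy measure of this
law, and put
\begin{equation}
  \label{eq:I}
  I_+=\int_{(0,\infty)}\min(1,x)\Lambda(dx),\qquad
  I_-=\int_{(-\infty,0)}\min(1,|x|)\Lambda(dx).
\end{equation}
If both integrals are finite, all such processes have the form
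\eqref{eq:plain}, and if exactly one is finite, none has. If both are
infinite, the laws of those that do form an analytic set which is not
Borel. In that case no Borel condition on the finite-dimensional
distributions, and in particular no integral test, can characterise them.

\section{Elementary properties}
\label{sec:elem}

Let $L(x)=\max(-1,\min(x,1))$, so that $L(x)^2=\min(1,x^2)$. For
$\theta,x\in\R^k$ put
\begin{displaymath}
  K_\theta(x)=e^{\imath\langle\theta,x\rangle}-1
  -\imath\sum_j\theta_jL(x_j).
\end{displaymath}
Then $|K_\theta(x)|\leq C_\theta\sum_jL(x_j)^2$. Hence, if $\R^k$-valued
functions $u^n$ on a $\sigma$-finite measure space converge to $u$ locally
in measure, the generalised dominated convergence theorem gives
\begin{equation}
  \label{eq:dom}
  \int L(u^n_j)^2\to\int L(u_j)^2<\infty\ \text{ for all }j
  \quad\Longrightarrow\quad\int K_\theta(u^n)\to\int K_\theta(u).
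\end{equation}
For $\bt=(t_1,\dots,t_k)\in(0,\infty)^k$ we abbreviate
$f(\bt)=(f(t_1),\dots,f(t_k))$. A process is called measurable if it is
jointly measurable in time and chance.

Let $\LL$ be the Polish space of Borel functions on $(0,\infty)$,
identified if they agree almost everywhere, with convergence in measure on
compact intervals. For $f\in\LL$ we have $a\circ f\to f$ as $a\to1$, by
the continuity of dilations in $L^1_{\mathrm{loc}}$ applied to
$\arctan f$. Let $\sH$ consist of the functionals
\begin{displaymath}
  H(f)=\int_I\varphi(f(t))dt,
\end{displaymath}
where $I\subset(0,\infty)$ is a compact interval and $\varphi\geq0$ is
bounded, continuous and vanishes near zero. These functionals are
continuous and countably many of them separate points, so they generate
the Borel $\sigma$-algebra of $\LL$. It follows that
$(a,f)\mapsto a\circ f$ is Borel and that a measurable process defines a
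random element of $\LL$. Conversely, each random element $f$ of $\LL$
comes from a measurable process: take
$\tan(\lim_n n\int_t^{t+1/n}\arctan f(u)du)$ where this is defined, and
zero elsewhere.

If $\xi$ satisfies \eqref{eq:def}, then it is infinitely divisible,
$\xi(0)=0$ a.s., and
\begin{equation}
  \label{eq:power}
  \text{the law of $\xi(a\bt)$ is the $a$-th convolution power of the law
    of $\xi(\bt)$}
\end{equation}
for all rational $a>0$. For time-stable $\xi$ this extends to all $a>0$ by
continuity.

A time-stable process is distributed as the sum of two independent
time-stable processes, one centred Gaussian and one without a Gaussian
part \cite[Th.~2.2]{KM}. If $G$ is the former, then $e^{-x/2}G(e^x)$ is
stationary, cf.\ \cite{RM}. By Bochner's theorem, the possible covariances
of $G$ are
\begin{equation}
  \label{eq:gauss}
  \sqrt{st}\int_{[0,\infty)}\cos(\lambda\log(s/t))\,\gamma(d\lambda),
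  \qquad s,t>0,
\end{equation}
with a unique finite measure $\gamma$.

\begin{theorem}
  \label{thr:meas}
  If a measurable process $\xi$ satisfies \eqref{eq:def}, then there is a
  time-stable process $\tilde\xi$ such that $\xi(t)=\tilde\xi(t)$ a.s.\
  for Lebesgue almost every $t$.
\end{theorem}
\begin{proof}
  The characteristic exponent of $\xi(s)-\xi(t)$ is
  \begin{displaymath}
    \psi_{s,t}(\theta)=\lim_{n\to\infty}
    n\big(\E e^{\imath\theta(\xi(s/n)-\xi(t/n))}-1\big),
  \end{displaymath}
  which is Borel in $(s,t)$. For fixed $h>0$ and $\theta$, the function
  $t\mapsto t^{-1}\psi_{ht,t}(\theta)$ is invariant under rational
  dilations, and so is constant almost everywhere. By continuity in
  $\theta$, there is an infinitely divisible law $\mu_h$ such that
  $\xi(ht)-\xi(t)$ has the law $\mu_h^{*t}$ for almost all $t$.

  Put $d(s,t)=\E\min(1,|\xi(s)-\xi(t)|)$. As $h\to1$, we have
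  $h\circ\xi\to\xi$ in $\LL$, whence $\int_1^2d(ht,t)dt\to0$. Thus
  $\mu_h^{*t_h}\to\delta_0$ weakly for suitable $t_h\in[1,2]$, and the
  exponents of $\mu_h$ tend to zero. Therefore, for each integer $R$,
  \begin{displaymath}
    \omega_R(\delta)=\sup\Big\{\int\min(1,|x|)\mu_h^{*t}(dx):\;
    t\leq R,\ |\log h|\leq\delta\Big\}\to0
    \quad\text{as }\delta\downarrow0.
  \end{displaymath}
  By Fubini's theorem, there is a set $D\subset(0,\infty)$ of full measure
  such that $d(s,t)\leq\omega_R(|\log(s/t)|)$ for all $R$, all
  $t\in D\cap(0,R]$ and almost all $s$. Intersecting the rational dilates
  of $D$, we may assume that $D$ is invariant under rational dilations.
  Choosing $s$ between $t$ and $t'$ gives
  \begin{displaymath}
    d(t,t')\leq2\omega_R(|\log(t/t')|),\qquad t,t'\in D\cap(0,R].
  \end{displaymath}
  So the restriction of $\xi$ to $D$ extends to a stochastically
  continuous process $\tilde\xi$ on $(0,\infty)$, which inherits
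  \eqref{eq:def}. It satisfies \eqref{eq:power} for all $a>0$, and so
  tends in probability to $\tilde\xi(0)=0$ as $t\downarrow0$.
\end{proof}

\begin{example}
  The deterministic process $t\one_{t\in\QQ}$ satisfies \eqref{eq:def}, so
  the exceptional null set cannot be avoided. Measurability cannot be
  dropped either: a family of independent Poisson variables $\xi(t)$ with
  means $t$ satisfies \eqref{eq:def}, but is not stochastically continuous
  on any set of full measure.
\end{example}

\section{L\'evy measures on the space of measurable functions}
\label{sec:levy}

We use the following form of the L\'evy--Khinchin representation, see
\cite[Th.~2.8 and Cor.~2.18]{Ros18} and also \cite{KS}. If $\xi$ is
infinitely divisible, stochastically continuous and has no Gaussian part,
then there are a function $c(t)$, a $\sigma$-finite measure space
$(X,\nu)$ and measurable functions $V(t)$ on $X$ with
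$\int L(V(t))^2d\nu<\infty$, such that
\begin{equation}
  \label{eq:LK}
  \E e^{\imath\langle\theta,\xi(\bt)\rangle}
  =\exp\Big\{\imath\langle\theta,c(\bt)\rangle
  +\int_XK_\theta(V(\bt))d\nu\Big\}
\end{equation}
for all $\bt$ and $\theta$.

By a \emph{spectral family} we mean a jointly measurable function $V$ on
$(0,\infty)\times X$, with $(X,\nu)$ $\sigma$-finite, such that
$\int L(V(t))^2d\nu$ is locally bounded in $t$. Its \emph{marginal}
$Q_\bt$ is the image of $\nu$ under $V(\bt)$, restricted to
$\R^k\setminus\{0\}$. Its \emph{path measure} $Q$ is the image of $\nu$ in
$\LL$, restricted to $\LL\setminus\{0\}$.

\begin{lemma}
  \label{lem:det}
  The path measure of a spectral family is $\sigma$-finite and is
  determined by the marginals.
\end{lemma}
\begin{proof}
  Let $H_0,\dots,H_k\in\sH$, $k\geq0$, be given by intervals $I_j$ and
  functions $\varphi_j$. Then
  \begin{displaymath}
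    \int H_0\cdots H_k\,dQ=\int_{I_0\times\cdots\times I_k}
    \int\varphi_0(x_0)\cdots\varphi_k(x_k)\,Q_\bt(dx)\,d\bt,
  \end{displaymath}
  and this is finite because $\varphi_0\leq CL^2$. By the functional
  monotone class theorem, the marginals determine the finite measure
  $H_0\,dQ$. Countably many sets $\{H_0>0\}$ cover $\LL\setminus\{0\}$.
\end{proof}

Passing to $\LL$ would normally lose the distributions at a null set of
times. Formula \eqref{eq:recover} below shows that homogeneity prevents
this.

\begin{lemma}
  \label{lem:hom}
  Let $\xi$ be time-stable without a Gaussian part. Then \eqref{eq:LK}
  holds with $c(t)=ct$ for a constant $c$ and with a spectral family $V$.
  Its path measure satisfies
  \begin{equation}
    \label{eq:hom}
    \int\Phi(a\circ f)Q(df)=a\int\Phi(f)Q(df),\qquad a>0,
  \end{equation}
  for all Borel $\Phi\geq0$. For every $\bt$ and all Borel $\varphi\geq0$
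  with $\varphi(0)=0$,
  \begin{equation}
    \label{eq:recover}
    \int\varphi\,dQ_\bt=\int\int_1^2\varphi(f(a\bt))\,\frac{da}{a}\,Q(df).
  \end{equation}
\end{lemma}
\begin{proof}
  We may assume that $\nu\neq0$. By \eqref{eq:power} and the uniqueness of
  L\'evy triplets, $c(at)=ac(t)$ and $Q_{a\bt}=aQ_\bt$ for all $a>0$. In
  particular, $\int L(V(t))^2d\nu$ is linear in $t$.

  Outside the origin, the image of $\nu$ under $V(s)-V(t)$ is the L\'evy
  measure of $\xi(s)-\xi(t)$. Hence $\nu\{|V(s)-V(t)|>\delta\}\to0$ as
  $s\to t$ for each $\delta>0$. So $V$ is stochastically continuous under
  a probability measure equivalent to $\nu$, and can be replaced by a
  jointly measurable modification.

  The family $a\circ V$ on $(X,\nu)$ and the family $V$ on $(X,a\nu)$ have
  the same marginals, so Lemma~\ref{lem:det} gives \eqref{eq:hom}. The
  right-hand side of \eqref{eq:recover} equals
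  $\int_1^2a^{-1}\int\varphi\,dQ_{a\bt}\,da=\int\varphi\,dQ_\bt$.
\end{proof}

The next lemma is the standard polar decomposition for a given radial
coordinate, cf.\ \cite[Sec.~2]{EM}.

\begin{lemma}
  \label{lem:polar}
  In the setting of Lemma~\ref{lem:hom}, let $\tau:\LL\to[0,\infty]$ be a
  Borel function such that $\tau(a\circ f)=a\tau(f)$ for all $a>0$ and
  $0<\tau<\infty$ holds $Q$-a.e. Put
  \begin{displaymath}
    \sigma^\tau(B)=Q\{f:\;1<\tau(f)<\infty,\ \tau(f)^{-1}\circ f\in B\}.
  \end{displaymath}
  Then, for $\Phi$, $\varphi$ and $\bt$ as in Lemma~\ref{lem:hom},
  \begin{align}
    \label{eq:polar}
    \int\Phi\,dQ&=\int\int_0^\infty\Phi(s^{-1}\circ f)\,ds\,\sigma^\tau(df),\\
    \label{eq:polar-fd}
    \int\varphi\,dQ_\bt&=\int\int_0^\infty\varphi(f(\bt/s))\,ds\,\sigma^\tau(df).
  \end{align}
\end{lemma}
\begin{proof}
  Insert the definition of $\sigma^\tau$ in the right-hand side of
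  \eqref{eq:polar} and substitute $a=1/(s\tau(f))$. Using \eqref{eq:hom},
  we obtain
  \begin{displaymath}
    \int_0^\infty\frac{da}{a^2}\int\frac{\one_{\tau(f)>1}}{\tau(f)}
    \Phi(a\circ f)Q(df)
    =\int_0^\infty da\int\frac{\one_{\tau(f)>a}}{\tau(f)}\Phi(f)Q(df)
    =\int\Phi\,dQ.
  \end{displaymath}
  For $\Phi(f)=\int_1^2\varphi(f(a\bt))a^{-1}da$, a change of variables
  gives $\int_0^\infty\Phi(s^{-1}\circ f)ds
  =\int_0^\infty\varphi(f(\bt/s))ds$. So \eqref{eq:polar-fd} follows from
  \eqref{eq:polar} and \eqref{eq:recover}.
\end{proof}

The functional \eqref{eq:N} can be written as
$N(f)=\int_0^\infty L(f(1/s))^2ds$. It is lower semicontinuous on $\LL$,
vanishes only at zero and satisfies $N(a\circ f)=aN(f)$. Put
\begin{displaymath}
  \Sph=\{f\in\LL:\;N(f)=1\},\qquad
  \hat f=N(f)^{-1}\circ f\in\Sph\quad\text{if }0<N(f)<\infty.
\end{displaymath}
Since $\int N\,dQ=\infty$ whenever $Q\neq0$, the finiteness of $N$ needs
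an argument.

\begin{proposition}
  \label{prop:N}
  In the setting of Lemma~\ref{lem:hom}, $N<\infty$ holds $Q$-a.e. The
  measure $\sigma^N$ on $\Sph$ has total mass $m=\int L^2d\Lambda<\infty$,
  where $\Lambda$ is the L\'evy measure of $\xi(1)$.
\end{proposition}
\begin{proof}
  Consider the auxiliary functional
  \begin{displaymath}
    \tau(f)=\Big(\int_0^\infty L(f(t))^2t^{-3/2}dt\Big)^2,
  \end{displaymath}
  which is positive for $f\neq0$ and satisfies $\tau(a\circ f)=a\tau(f)$.
  The integral over $[1,\infty)$ is at most $2$, while
  \begin{displaymath}
    \int\int_0^1L(f(t))^2t^{-3/2}dt\,Q(df)=m\int_0^1t^{-1/2}dt<\infty.
  \end{displaymath}
  So Lemma~\ref{lem:polar} applies to $\tau$. Formula \eqref{eq:polar-fd}
  with $\bt=1$ and $\varphi=L^2$ reads $m=\int N\,d\sigma^\tau$. Hence the
  scale invariant set $\{N=\infty\}$ is $\sigma^\tau$-null, and by
  \eqref{eq:polar} it is $Q$-null. Now Lemma~\ref{lem:polar} applies to
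  $N$, and the same formula gives $m=\sigma^N(\Sph)$.
\end{proof}

\section{LePage series representation}
\label{sec:lepage}

From now on, $\eps$ denotes a measurable process with $\eps(0)=0$. Call it
\emph{admissible} if $\E N(\eps)<\infty$. Define
\begin{displaymath}
  S_T(t)=\sum_{\Gamma_i\leq T}\eps_i(t/\Gamma_i),\qquad
  A_\eps(T)=\int_0^T\E L(\eps(1/s))\,ds.
\end{displaymath}
Note that $\int_0^T\E L(\eps(t/s))ds=tA_\eps(T/t)$ for $t>0$, so the
single function $A_\eps$ describes the compensation at all times. The
statements about convergence in the next lemma are classical, cf.\
\cite[Th.~4.1]{Ros01}.

\begin{lemma}
  \label{lem:series}
  If $\eps$ is admissible, then the limit
  \begin{equation}
    \label{eq:series}
    \xi_\eps(t)=\lim_{T\to\infty}\big[S_T(t)-tA_\eps(T/t)\big]
  \end{equation}
  exists a.s.\ for every $t>0$. With $\xi_\eps(0)=0$, it defines a
  time-stable process, and
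  \begin{equation}
    \label{eq:cf-eps}
    \E e^{\imath\langle\theta,\xi_\eps(\bt)\rangle}
    =\exp\Big\{\E\int_0^\infty K_\theta(\eps(\bt/s))ds\Big\}.
  \end{equation}
  Conversely, if $S_T(t)-a(T)$ converges in distribution for some $t>0$
  and some deterministic function $a$, then $\eps$ is admissible.
\end{lemma}
\begin{proof}
  We have $\E\int_0^\infty L(\eps(t/s))^2ds=t\,\E N(\eps)$. If this is
  finite, then a.s.\ only finitely many terms $\eps_i(t/\Gamma_i)$ exceed
  one in absolute value. Moreover,
  $\sum_{\Gamma_i\leq T}L(\eps_i(t/\Gamma_i))-tA_\eps(T/t)$ is a
  martingale in $T$ with variance at most $t\,\E N(\eps)$. So the limit
  exists, and \eqref{eq:cf-eps} follows from the exponential formula for
  Poisson sums.

  Replacing $\bt$ by $n\bt$ multiplies the exponent in \eqref{eq:cf-eps}
  by $n$, which proves \eqref{eq:def}. If $u\to t>0$, then
  $\eps(u/s)\to\eps(t/s)$ locally in the measure $\P\otimes ds$. Since
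  $K_{(\theta,-\theta)}(x,x)=0$, it follows from \eqref{eq:dom} that
  $\xi_\eps(u)-\xi_\eps(t)\to0$ in probability. Stochastic continuity at
  zero holds because the exponent of $\xi_\eps(t)$ is linear in $t$.

  For the converse, the characteristic function of $S_T(t)-a(T)$ has
  modulus $\exp\{-\int_0^T\E(1-\cos\theta\eps(t/s))ds\}$. The limit of
  this modulus is at least $e^{-1}$ on some interval $[0,\theta_0]$. The
  average of $1-\cos\theta x$ over that interval is at least a positive
  multiple of $L(x)^2$, whence $\E N(\eps)<\infty$.
\end{proof}

With an admissible $\eps$ we associate the finite measure
\begin{equation}
  \label{eq:sigma-eps}
  \sigma_\eps(B)=\E\big[N(\eps)\one_{N(\eps)>0,\ \hat\eps\in B}\big],
  \qquad B\subset\Sph.
\end{equation}

\begin{theorem}
  \label{thr:main}
  For a process $\xi(t)$, $t\geq0$, with $\xi(0)=0$, the following are
  equivalent.
  \begin{itemize}
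  \item[i)] $\xi$ is time-stable and has no Gaussian part.
  \item[ii)] There are $c\in\R$ and a finite Borel measure $\sigma$ on
    $\Sph$ such that, for all $\bt$ and $\theta$,
    \begin{equation}
      \label{eq:cf}
      \E e^{\imath\langle\theta,\xi(\bt)\rangle}
      =\exp\Big\{\imath c\langle\theta,\bt\rangle
      +\int_\Sph\int_0^\infty K_\theta(f(\bt/s))\,ds\,\sigma(df)\Big\}.
    \end{equation}
  \item[iii)] $\xi$ is distributed as $ct+\xi_\eps(t)$, $t\geq0$, for some
    $c\in\R$ and an admissible $\eps$.
  \end{itemize}
  The pair $(c,\sigma)$ is uniquely determined by the law of $\xi$, and
  every pair occurs. The constants in ii) and iii) coincide, and an
  admissible $\eps$ can be used in iii) if and only if
  $\sigma_\eps=\sigma$. Furthermore, $\eps$ can be chosen stochastically
  continuous and such that, for every $t\geq0$,
  \begin{equation}
    \label{eq:centred}
    \xi_\eps(t)=\sum_{i=1}^\infty\Big[\eps_i(t/\Gamma_i)
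    -\int_{i-1}^i\E L(\eps(t/s))ds\Big]\quad\text{a.s.}
  \end{equation}
\end{theorem}
\begin{proof}
  Statement i) implies ii) with $\sigma=\sigma^N$ by Lemma~\ref{lem:hom},
  Proposition~\ref{prop:N} and \eqref{eq:polar-fd}. Statement iii) implies
  i) by Lemma~\ref{lem:series}.

  If $0<N(f)<\infty$, then $f=N(f)\circ\hat f$, so that
  \begin{displaymath}
    \int_0^\infty K_\theta(f(\bt/s))ds
    =N(f)\int_0^\infty K_\theta(\hat f(\bt/s))ds.
  \end{displaymath}
  By \eqref{eq:cf-eps}, the process $ct+\xi_\eps(t)$ therefore satisfies
  \eqref{eq:cf} with the pair $(c,\sigma_\eps)$. Every finite measure
  $\sigma$ on $\Sph$ is of the form $\sigma_\eps$. Indeed, if
  $m=\sigma(\Sph)>0$, take $\eps=m\circ f$, where $f$ has the law
  $\sigma/m$, and otherwise take $\eps=0$. Thus ii) implies iii), and
  every pair occurs.

  Now assume \eqref{eq:cf}. By the uniqueness of L\'evy triplets, the law
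  of $\xi$ determines $c$ and the marginals of the spectral family
  $f(t/s)$ on $(\Sph\times(0,\infty),\sigma\otimes ds)$. By
  Lemma~\ref{lem:det} it determines the path measure $Q$ of this family.
  Since $N(s^{-1}\circ f)=1/s$ for $f\in\Sph$, we have
  $\sigma(B)=Q\{g:1<N(g)<\infty,\ \hat g\in B\}$. This proves uniqueness,
  and with it the description of all possible $\eps$.

  For the last assertion, start with $\eps_0$ such that
  $\sigma_{\eps_0}=\sigma$, and let $\eps=Z\circ\eps_0$, where $Z$ is
  independent of $\eps_0$ and uniform on $[1/2,3/2]$. Then
  $\sigma_\eps=\sigma$, because $\E Z=1$. The continuity of dilations in
  $\LL$ makes $\eps$ stochastically continuous on $(0,\infty)$. Further,
  \begin{equation}
    \label{eq:smooth}
    \E L(\eps(u))^2=\frac1u\int_{u/2}^{3u/2}\E L(\eps_0(v))^2dv
    \leq3u\int_{u/2}^{3u/2}\E L(\eps_0(v))^2v^{-2}dv,
  \end{equation}
  which gives stochastic continuity at zero. Fix $t>0$ and put
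  \begin{displaymath}
    \beta_k=\sup_{2^{k-1}\leq s\leq2^{k+2}}\E L(\eps(t/s))^2,\qquad
    M_k=\max_{n\leq2^{k+1}}|\Gamma_n-n|.
  \end{displaymath}
  By \eqref{eq:smooth}, $\sum_k2^k\beta_k\leq Ct\,\E N(\eps_0)<\infty$.
  Doob's inequality gives $\E M_k^2\leq2^{k+3}$, so $\beta_kM_k^2\to0$
  a.s. The $n$-th partial sum of \eqref{eq:centred} differs from the
  bracket in \eqref{eq:series} at $T=\Gamma_n$ by
  $\int_n^{\Gamma_n}\E L(\eps(t/s))ds$. Since $\Gamma_n/n\to1$ a.s., the
  absolute value of this integral is at most $\beta_k^{1/2}M_k$ for
  $2^k\leq n\leq2^{k+1}$ and all large $k$. This proves
  \eqref{eq:centred}.
\end{proof}

We call $\sigma$ the \emph{spectral measure} of $\xi$. Together with
Section~\ref{sec:elem}, the theorem describes all measurable solutions of
\eqref{eq:def} up to null sets of times.

\begin{corollary}
  Formulas \eqref{eq:gauss} and \eqref{eq:cf} define a bijection between
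  the laws of time-stable processes and the triples $(c,\gamma,\sigma)$,
  where $c\in\R$ and $\gamma$, $\sigma$ are finite measures on
  $[0,\infty)$ and $\Sph$. Outside a null set of times, every measurable
  process satisfying \eqref{eq:def} is distributed as
  $ct+G(t)+\xi_\eps(t)$, where $G$ is a centred Gaussian process with
  covariance \eqref{eq:gauss}, independent of $\xi_\eps$.
\end{corollary}

\begin{rem}
  By \eqref{eq:sigma-eps}, there is exactly one law of $\eps$ in $\LL$
  that represents $\xi$ and makes $N(\eps)$ constant. For non-decreasing
  processes, a normalisation by a similar integral and the corresponding
  change of measure are due to Mai \cite{Mai}.
\end{rem}

\begin{rem}
  Let $V$ be a spectral family of $\xi$ and let $m>0$. By
  \eqref{eq:polar}, $\nu$ is a probability measure on
  $\{m<N(V)<\infty\}$, and on this set $\eps=(m/N(V))\circ V$ satisfies
  $\sigma_\eps=\sigma$. So $\eps$ can be chosen with any scale invariant
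  path property that $V$ has. If $V$ is \cadlag, we recover
  \cite[Th.~4.1]{KM}. The series there is truncated by the size of its
  terms instead of by $\Gamma_i\leq T$; both truncations converge to the
  same compensated Poisson integral.
\end{rem}

\begin{example}
  \label{ex:log}
  Let $\eps(t)=\log|1-\eta t|$, where $\eta$ is a symmetric random sign
  and $\log0$ is replaced by $0$. This process is admissible, and
  $A_\eps(T)$ converges as $T\to\infty$, since
  $\E L(\eps(t))=\frac12\log(1-t^2)$ for $t\leq1/2$. Hence
  \begin{displaymath}
    \xi(t)=\log\Big|\prod_{i=1}^\infty
    \Big(1-\frac{\eta_it}{\Gamma_i}\Big)\Big|,
  \end{displaymath}
  the log-modulus of a product with Poisson zeros on the line, is
  time-stable. Its spectral measure has an atom at a dilate of
  $\log|1-t|$. By \eqref{eq:sigma-eps}, it has no LePage series with
  \cadlag\ terms.
\end{example}

\section{Series without compensation}
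\label{sec:plain}

Call a process \emph{plain} if it is distributed as \eqref{eq:plain} for
some $b\in\R$ and some measurable $\eps$, where the series converges a.s.\
for each $t$.

\begin{lemma}
  \label{lem:plain}
  A process is plain if and only if it is time-stable without a Gaussian
  part and its spectral measure equals $\sigma_\eps$ for an admissible
  $\eps$ such that $A_\eps(T)$ has a finite limit $A_\eps(\infty)$ as
  $T\to\infty$. Then \eqref{eq:plain} holds with $b=c-A_\eps(\infty)$.
\end{lemma}
\begin{proof}
  Convergence of \eqref{eq:plain} means convergence of $S_T(t)$. By
  Lemma~\ref{lem:series}, this holds if and only if $\eps$ is admissible
  and $A_\eps$ converges, and then
  $S_T(t)\to\xi_\eps(t)+tA_\eps(\infty)$. Now apply
  Theorem~\ref{thr:main}.
\end{proof}

So the question is whether the freedom left in the choice of $\eps$ can
make $A_\eps$ converge. For discrete spectral measures this is a problem
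about convolutions.

\begin{lemma}
  \label{lem:conv}
  Let an admissible process $\eps_0$ equal the function $f_k$ with
  probability $w_k>0$, $k\in\ZZ$, where $\sum w_k=1$, and put
  \begin{equation}
    \label{eq:F}
    F_k(x)=w_k\int_0^{e^x}L(f_k(1/s))ds,\qquad x\in\R.
  \end{equation}
  If $\sigma_\eps=\sigma_{\eps_0}$, then there are probability measures
  $\kappa_k$ on $\R$ such that
  \begin{equation}
    \label{eq:conv}
    A_\eps(e^x)=\sum_k(F_k*\kappa_k)(x),\qquad x\in\R.
  \end{equation}
  Conversely, for any probability measures $\kappa_k$ on $[0,\infty)$
  there is an admissible $\eps$ that satisfies
  $\sigma_\eps=\sigma_{\eps_0}$ and \eqref{eq:conv}.
\end{lemma}
\begin{proof}
  We have $\sigma_{\eps_0}=\sum w_kN(f_k)\delta_{\hat f_k}$, where the sum
  is over $f_k\neq0$. So a.s.\ on the event $\{N(\eps)>0\}$ we have
  $\hat\eps=\hat f_k$ for some $k$. On this event, use independent
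  randomisation to choose $J$ among these indices with probabilities
  proportional to $w_kN(f_k)$, and put $Z=\log(N(\eps)/N(f_J))$. Then
  $\eps=e^Z\circ f_J$ in $\LL$, and \eqref{eq:sigma-eps} gives
  $\E[e^Z\one_{J=k}]=w_k$ whenever $f_k\neq0$. For such $k$, the equation
  \begin{equation}
    \label{eq:JZ}
    \P\{J=k,\ Z\in dz\}=w_ke^{-z}\kappa_k(dz)
  \end{equation}
  thus defines a probability measure $\kappa_k$. The other $\kappa_k$ are
  arbitrary. Formula \eqref{eq:conv} follows from
  $\int_0^{e^x}L(f_k(e^z/s))ds=w_k^{-1}e^zF_k(x-z)$.

  If the $\kappa_k$ are carried by $[0,\infty)$, then the right-hand side
  of \eqref{eq:JZ} has total mass at most one. Use it to define $(J,Z)$
  and $\eps=e^Z\circ f_J$, and let $\eps=0$ with the remaining
  probability. Then $\sigma_\eps=\sigma_{\eps_0}$ by \eqref{eq:sigma-eps},
  and \eqref{eq:conv} holds as before.
\end{proof}

A \emph{tree} is a set of finite sequences of positive integers that is
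closed under taking initial segments. With the product topology, the trees
form a compact metrisable space. A tree is \emph{ill-founded} if it
contains all initial segments of some infinite sequence, called a branch.
The set of ill-founded trees is complete analytic, and hence not Borel
\cite[Th.~27.1]{Kec}. The next lemma encodes a branch in the spread of a
probability measure. The total variation norm is denoted by $\|\cdot\|$.

\begin{lemma}
  \label{lem:tree}
  One can assign to each tree $\sT$ signed measures $\rho_l$, $l\geq1$,
  with the following properties.
  \begin{itemize}
  \item[a)] For each $l$, the measure $\rho_l$ is either zero or a fixed
    measure, and the choice depends on finitely many coordinates of $\sT$.
    It is carried by a finite set of non-negative integers,
    $\rho_l(\R)=0$ and $\|\rho_l\|\leq3$.
  \item[b)] If $\sT$ is ill-founded, then some probability measure
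    $\kappa$ on $[0,\infty)$ satisfies $\|\rho_l*\kappa\|\leq2$ for all
    $l$.
  \item[c)] If some probability measure $\kappa$ on $\R$ satisfies
    $\|\rho_l*\kappa\|\leq2$ for all $l$, then $\sT$ is ill-founded.
  \end{itemize}
\end{lemma}
\begin{proof}
  Let $\NN=\{1,2,\dots\}$. Call $v\in\NN^n$, $n\geq1$, \emph{barren} if no
  $u\in\sT\cap\NN^n$ satisfies $u_i\leq v_i$ for all $i\leq n$. Let $l$
  enumerate the pairs $(v,y)$, where $v$ is a non-empty finite sequence
  and $y\in\NN$. If $v\in\NN^n$ is barren, put
  \begin{displaymath}
    \rho_{v,y}=\frac1{C_n}\sum_{i=1}^n2^i(\delta_{iy}-\delta_{iy+v_i}),
    \qquad C_n=\sum_{i=1}^n2^i-\frac12,
  \end{displaymath}
  and otherwise put $\rho_{v,y}=0$. Then a) holds.

  For a probability measure $\kappa$, let $\omega(j)$ be the total mass of
  the minimum of $\kappa$ and $\delta_j*\kappa$. Then
  $\|\kappa-\delta_j*\kappa\|=2(1-\omega(j))$, and $\omega(j)\to0$ as
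  $j\to\infty$. For barren $v$,
  \begin{displaymath}
    \|\rho_{v,y}*\kappa\|\leq\frac2{C_n}\sum_{i=1}^n2^i(1-\omega(v_i)).
  \end{displaymath}
  Equality holds in the limit $y\to\infty$, as one sees by approximating
  the measures $\kappa-\delta_{v_i}*\kappa$ by compactly supported ones.
  Hence $\|\rho_l*\kappa\|\leq2$ for all $l$ if and only if
  \begin{equation}
    \label{eq:overlap}
    \sum_{i=1}^n2^i\omega(v_i)\geq\frac12
    \quad\text{for all $n$ and all barren $v\in\NN^n$.}
  \end{equation}

  Suppose that $(b_i)$ is a branch of $\sT$, and let
  $\kappa=\sum_{i\geq1}2^{-i}U_i$, where $U_i$ is the uniform distribution
  on $[0,2b_i]$. If $v$ is barren, then $v_i<b_i$ for some $i$, and so
  $2^i\omega(v_i)\geq1-v_i/(2b_i)\geq1/2$. This proves b).

  Suppose that \eqref{eq:overlap} holds. Choose $b_i\in\NN$ with
  $2^i\omega(b_i)<2^{-i-1}$. Then no sequence $(b_1,\dots,b_n)$ is barren.
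  So the finitely branching tree
  $\{u\in\sT:u_i\leq b_i\text{ for all }i\}$ is infinite, and it has a
  branch by K\"onig's lemma. This proves c).
\end{proof}

We identify the law of a time-stable process with the law of its
restriction to rational times. It is then a point of the Polish space of
probability measures on $\R^{\QQ_+}$, with the weak topology.

\begin{theorem}
  \label{thr:tri}
  Let $\mu$ be an infinitely divisible law on $\R$ without a Gaussian
  part, with L\'evy measure $\Lambda$, and define $I_\pm$ by \eqref{eq:I}.
  Let $\fS_\mu$ be the set of laws of time-stable processes whose value at
  time one has the law $\mu$, and let $\fP_\mu\subset\fS_\mu$ consist of
  the laws of plain processes.
  \begin{itemize}
  \item[i)] If $I_+$ and $I_-$ are finite, then $\fP_\mu=\fS_\mu$.
  \item[ii)] If exactly one of them is finite, then $\fP_\mu$ is empty.
  \item[iii)] If both are infinite, then $\fP_\mu$ is analytic. It
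    contains the L\'evy process, for which $b$ in \eqref{eq:plain} can be
    prescribed arbitrarily. There is a continuous map $\Theta$ from the
    space of trees to $\fS_\mu$ such that $\Theta(\sT)\in\fP_\mu$ if and
    only if $\sT$ is ill-founded. In particular, $\fP_\mu$ is not a Borel
    subset of $\fS_\mu$.
  \end{itemize}
\end{theorem}
\begin{proof}
  By \eqref{eq:power} and \eqref{eq:cf}, the laws in $\fS_\mu$ have no
  Gaussian part and share the same constant $c$. If $\eps$ represents one
  of them, then the image of $\P\otimes ds$ under $\eps(1/s)$ equals
  $\Lambda$ outside the origin. Hence $A_\eps$ is the difference of two
  non-decreasing functions with limits $I_+$ and $I_-$. In view of
  Lemma~\ref{lem:plain}, this proves i) and ii).

  The laws in $\LL$ of the admissible processes $\eps$ with convergent
  $A_\eps$ form a Borel set, because $A_\eps(T)$ is continuous in $T$ and
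  Borel in the law of $\eps$. By \eqref{eq:cf-eps}, the law of
  $ct+\xi_\eps(t)$ is a Borel function of the law of $\eps$. The image of
  that Borel set is therefore analytic. Prescribing the law at time one is
  a closed condition, so $\fP_\mu$ is analytic too.

  Assume from now on that $I_+=I_-=\infty$. There are monotone functions
  $g_+>0$ and $g_-<0$ on $(0,\infty)$ that map the Lebesgue measure to the
  restrictions of $\Lambda$ to the two half-lines. They satisfy
  $\int_0^\infty L(g_\pm(v))dv=\pm\infty$. As in Riemann's rearrangement
  theorem, we cut them into consecutive pieces. To take a \emph{packet of
    size $a\neq0$} means to cut off, from the unused part of $g_+$ if
  $a>0$ and of $g_-$ if $a<0$, the initial piece over which $L(g_\pm)$
  integrates to $a$. We view this piece as a function $p$ on a bounded
  interval $(0,\lambda)$. If the sizes of the packets of each sign have an
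  infinite sum, then both functions are used up.

  \smallskip
  \emph{Step 1: the L\'evy process.} Given $b$, let $a=c-b$. Place end to
  end packets of sizes $a,1,-1,\frac12,-\frac12,\frac13,-\frac13,\dots$,
  omitting the first if $a=0$. The resulting function $g$ maps the
  Lebesgue measure on $(0,\infty)$ to $\Lambda$. Its integral
  $R(u)=\int_0^uL(g(v))dv$ is bounded and tends to $a$. Let $U$ be
  standard exponential and
  \begin{displaymath}
    \eps(t)=g(U)\one_{te^U\geq1}.
  \end{displaymath}
  Then $\E[e^U\one_{g(U)\in B}]=\Lambda(B)$. So $\eps$ is admissible, and
  the exponent in \eqref{eq:cf-eps} equals
  $\int\int_0^\infty K_\theta((x\one_{s\leq t_j})_j)\,ds\,\Lambda(dx)$.
  Thus $ct+\xi_\eps(t)$ is the L\'evy process. For $x\geq0$,
  \begin{displaymath}
    A_\eps(e^x)=\int_0^\infty L(g(v))\min(1,e^{x-v})dv
    =\int_0^\infty R(x+y)e^{-y}dy,
  \end{displaymath}
  which tends to $a$. Lemma~\ref{lem:plain} gives \eqref{eq:plain} with
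  the prescribed $b$.

  \smallskip
  \emph{Step 2: construction of $\Theta$.} Given a tree $\sT$, take the
  measures $\rho_l$ from Lemma~\ref{lem:tree}. Let $\chi=\one_{[0,1)}$.
  For $l\geq1$ define the step functions
  \begin{displaymath}
    h_{l,0}=2^{-l}\chi*\rho_l,\qquad h_{l,l}=2^{-l}\chi,\qquad
    h_{l,-l}=-2^{-l}\chi,
  \end{displaymath}
  and put $h_{l,k}=0$ for all other $k\in\ZZ$. They vanish outside
  $[0,D_l-1]$ for an integer $D_l$ not depending on $\sT$. They jump only
  at integers, and for each $l$ the absolute sizes of all their jumps add
  up to at most $5$. For any probability measures $\kappa_k$,
  \begin{equation}
    \label{eq:stage}
    \sum_kh_{l,k}*\kappa_k
    =2^{-l}\chi*(\rho_l*\kappa_0+\kappa_l-\kappa_{-l}).
  \end{equation}

  Put $w_k=2^{-|k|}/3$, and fix a sequence $(l_r)_{r\geq1}$ that contains
  every positive integer infinitely often. We build functions $g_k$ on
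  $(0,\infty)$ in stages. At stage $r$, go through the jumps of the
  functions $h_{l_r,k}$ in a fixed order, and take for each jump a packet
  of the same size. Let $x_r$ be the least positive integer such that
  \begin{equation}
    \label{eq:gap}
    x_r\geq x_{r-1}+D_{l_{r-1}}+r\qquad\text{(if $r\geq2$)}
  \end{equation}
  and $\lambda/w_k\leq2^{-r}e^{x_r}$ whenever a packet of length $\lambda$
  was taken for $h_{l_r,k}$. If the packet $p$ was taken for the jump of
  $h_{l_r,k}$ at $j$, set
  \begin{displaymath}
    g_k(e^{x_r+j}+v/w_k)=p(v),\qquad 0<v<\lambda.
  \end{displaymath}
  These arguments lie in $[e^{x_r+j},e^{x_r+j+2^{-r}}]$, so the packets
  placed in $g_k$ do not overlap. Let $g_k$ vanish wherever no packet is
  placed, and put $f_k(t)=g_k(1/t)$ and $f_k(0)=0$.

  Each stage with $l_r=1$ uses packets of each sign with total size at
  least one, so $g_+$ and $g_-$ are used up. Consequently,
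  \begin{displaymath}
    \sum_kw_k\int_0^\infty\one_{f_k(1/s)\in B}\,ds=\Lambda(B),
    \qquad B\subset\R\setminus\{0\}.
  \end{displaymath}
  Let $\eps_0$ equal $f_k$ with probability $w_k$. Then
  $\E N(\eps_0)=\int L^2d\Lambda$, and the law $\Theta(\sT)$ of
  $ct+\xi_{\eps_0}(t)$ belongs to $\fS_\mu$. The first $r$ stages depend
  on finitely many coordinates of $\sT$. Thus, along a convergent sequence
  of trees, the functions $f_k$ converge pointwise, while $\E N(\eps_0)$
  stays constant. By \eqref{eq:dom} and \eqref{eq:cf-eps}, $\Theta$ is
  continuous.

  By construction, the functions \eqref{eq:F} are
  \begin{displaymath}
    F_k(x)=\sum_r\tilde h_{r,k}(x-x_r),
  \end{displaymath}
  where $\tilde h_{r,k}$ arises from $h_{l_r,k}$ by replacing each jump,
  at $j$ say, with a monotone passage inside $[j,j+2^{-r}]$. The summands
  have disjoint supports, and
  \begin{equation}
    \label{eq:bounds}
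    |F_k|\leq3\cdot2^{-|k|},\qquad
    \sum_k\int|\tilde h_{r,k}-h_{l_r,k}|\,dx\leq5\cdot2^{-r}.
  \end{equation}

  \smallskip
  \emph{Step 3: an ill-founded tree gives a plain process.} Let $\kappa_0$
  be the measure from Lemma~\ref{lem:tree}b). The positive and negative
  parts of $\rho_l*\kappa_0$ have the same mass, which is at most one.
  Adding the same multiple of $\delta_0$ to both, we obtain probability
  measures $\kappa_{-l}$ and $\kappa_l$ on $[0,\infty)$ with
  $\rho_l*\kappa_0=\kappa_{-l}-\kappa_l$. After convolving all $\kappa_k$
  with the uniform distribution on $[0,1]$, we may assume that they have
  densities bounded by one.

  Take $\eps$ from the second part of Lemma~\ref{lem:conv}. Since
  \eqref{eq:stage} vanishes for all $l$,
  \begin{displaymath}
    A_\eps(e^x)=\sum_r\sum_k
    \big((\tilde h_{r,k}-h_{l_r,k})*\kappa_k\big)(x-x_r).
  \end{displaymath}
  By \eqref{eq:bounds}, the $r$-th term is bounded by $5\cdot2^{-r}$. It
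  tends to zero as $x\to\infty$, being a sum of three convolutions of
  bounded compactly supported functions with probability measures. So
  $A_\eps(\infty)=0$, and $\Theta(\sT)\in\fP_\mu$.

  \smallskip
  \emph{Step 4: a plain process gives an ill-founded tree.} Let
  $\Theta(\sT)\in\fP_\mu$. By Lemmas~\ref{lem:plain} and~\ref{lem:conv},
  there are probability measures $\kappa_k$ on $\R$ such that
  $\sum_k(F_k*\kappa_k)(x)$ has a finite limit $a$ as $x\to\infty$. Fix
  $l$, and let $r\to\infty$ through the indices with $l_r=l$. By
  \eqref{eq:gap}, $F_k(x_r+u)\to h_{l,k}(u)$ for all $k$ and all
  $u\notin\ZZ$. For all but countably many $y$, no $\kappa_k$ charges
  $y+\ZZ$. For these $y$, the first bound in \eqref{eq:bounds} and
  dominated convergence give
  \begin{displaymath}
    a=\lim\sum_k\int F_k(x_r+y-z)\kappa_k(dz)
    =\sum_k(h_{l,k}*\kappa_k)(y).
  \end{displaymath}
  The right-hand side is integrable in $y$, so $a=0$ and \eqref{eq:stage}
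  vanishes almost everywhere. The Fourier transform of $\chi$ has only
  isolated zeros, whence $\rho_l*\kappa_0=\kappa_{-l}-\kappa_l$. Thus
  $\|\rho_l*\kappa_0\|\leq2$ for all $l$, and $\sT$ is ill-founded by
  Lemma~\ref{lem:tree}c).

  Hence $\Theta^{-1}(\fP_\mu)$ is the set of ill-founded trees, which is
  not Borel.
\end{proof}

The phenomenon in iii) also occurs for regular paths.

\begin{corollary}
  In the set of laws of time-stable processes with continuous paths, the
  laws of plain processes do not form a Borel subset.
\end{corollary}
\begin{proof}
  In Step~2, replace $\chi$ by a smooth probability density supported in
  $[0,1]$. Instead of using packets, define
  \begin{displaymath}
    F_k(x)=\sum_rh_{l_r,k}(x-x_r),\qquad f_k(t)=w_k^{-1}t\,F_k'(-\log t).
  \end{displaymath}
  Stage $r$ affects at most three functions $f_k$, and only on
  $(0,e^{-x_r}]$. Its contributions to $f_k(t)/t$ and $f_k'(t)$ are
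  bounded by a constant depending only on $l_r$. So we can choose the
  $x_r$, independently of $\sT$ and subject to \eqref{eq:gap}, such that
  $|f_k|\leq1$ and stage $r$ contributes at most $2^{-r}$ to
  \begin{displaymath}
    \sum_kw_k\int_0^\infty\big(t^{-2}f_k(t)^2+f_k'(t)^2\big)dt.
  \end{displaymath}
  Then \eqref{eq:F} holds, $\eps_0$ is admissible, and by \eqref{eq:dom}
  the law of $\xi=\xi_{\eps_0}$ depends continuously on $\sT$. Steps~3
  and~4 apply with $\tilde h_{r,k}=h_{l_r,k}$ and $|F_k|\leq C2^{-|k|}$.
  So $\xi$ is plain if and only if $\sT$ is ill-founded.

  Since $|f_k|\leq1$, the process $\xi$ is centred. Moreover,
  \begin{displaymath}
    \E\int_0^\infty\Big(\frac{\partial}{\partial v}\eps_0(v/s)\Big)^2ds
    =\frac1v\sum_kw_k\int_0^\infty f_k'(t)^2dt\leq\frac1v.
  \end{displaymath}
  Minkowski's inequality now gives
  \begin{displaymath}
    \E(\xi(t)-\xi(u))^2=\E\int_0^\infty(\eps_0(t/s)-\eps_0(u/s))^2ds
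    \leq4(\sqrt t-\sqrt u)^2.
  \end{displaymath}
  By Kolmogorov's criterion applied to $\xi(t^2)$, the process $\xi$ has a
  continuous modification.
\end{proof}

\begin{rem}
  Every symmetric time-stable process without a Gaussian part is plain.
  Indeed, its spectral measure is symmetric by uniqueness, so $\eps$ can
  be chosen symmetric, and then $A_\eps=0$. Symmetry of the
  one-dimensional distributions is not enough. For instance, by
  Theorem~\ref{thr:tri}iii) some time-stable process has the same
  one-dimensional distributions as the symmetric Cauchy process, but needs
  compensation in each of its LePage series.
\end{rem}

\end{document}
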